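\documentclass[11pt, oneside, letterpaper]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Circular orders on cusps and toroidal $3$-manifolds]{Toroidal $3$-manifolds are circularly orderable because their cusps are}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of the theorem of Boyer, Gordon and Hu that toroidal $3$-manifolds have circularly orderable fundamental groups. From a finite depth foliation on one side of the torus we construct, by elementary means, an invariant circular order on the boundary components of its universal cover. These orders make the Bass--Serre tree planar, and the theorem follows by walking around the tree. The proof uses no slope detection, no universal circle and no amalgamation theorem for ordered groups.
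\end{abstract}

\maketitle

\section{Introduction}

A non-trivial group is \emph{circularly orderable} ($CO$) if left multiplication preserves some circular order on its elements, and \emph{left-orderable} ($LO$) if it preserves some linear order. Closing up a line into a circle shows that $LO$ implies $CO$. We apply both terms to a $3$-manifold through its fundamental group.

A compact, connected, orientable, irreducible $3$-manifold with positive first Betti number is $LO$ \cite[Theorem 1.1]{BRW}. Rational homology spheres need not be $LO$, even when they contain an incompressible torus. Ba and Clay \cite{BaCl} conjectured that graph manifolds with infinite fundamental group are nevertheless $CO$. Boyer, Gordon and Hu settled this by proving the following theorem \cite[Theorem 1.1]{BGHco}, of which we give a simpler proof.

\begin{theorem}
\label{thm: main}
If $W$ is a closed, connected, orientable, irreducible $3$-manifold which contains an incompressible torus, then $\pi_1(W)$ is circularly orderable.
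\end{theorem}

In \cite{BGHco} the theorem is deduced from the existence of a left-orderable finite cyclic cover. Here the cover is a consequence.

\begin{corollary}
\label{cor: cover}
Some finite cyclic cover of $W$ is $LO$. If $W$ is an integer homology sphere, then $W$ itself is $LO$.
\end{corollary}

The second statement is one of the main results of \cite{BGHslope}. The covers of \cite[Theorem 1.4]{BGHco} have further properties concerning Heegaard Floer homology and taut foliations. These are not needed for Theorem \ref{thm: main} and we do not reprove them.

The proof in \cite{BGHco} constructs two kinds of cyclic cover, chosen according to the homology of the two sides of the torus, and then appeals to the slope detection and gluing theorems of \cite{BGHslope}. Detection rests on Thurston's universal circle for one of Gabai's finite depth foliations, together with an Euler class computation. Gluing rests on the amalgamation theorem of Bludov and Glass \cite{BG}. Of all this we keep only Gabai's foliation.

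As in \cite{BGHco}, the term \emph{knot manifold} refers to a compact, connected, orientable, irreducible $3$-manifold whose boundary is a single incompressible torus. The \emph{cusps} of a knot manifold are the boundary components of its universal cover. Theorem \ref{thm: main} follows quickly from the next result.

\begin{theorem}
\label{thm: cusps}
Let $M$ be a knot manifold which is a rational homology solid torus. Then the set of cusps of $M$ has a $\pi_1(M)$-invariant circular order.
\end{theorem}

The idea is that each leaf of the lifted foliation is a disc, so it circularly orders the cusps which it meets. We show that these orders have exactly one common extension obeying a natural rule. Being unique, the extension is invariant.

\begin{remark}[Earlier work]
The rule is a combinatorial form of Thurston's ``leftmost up, rightmost down'' convention for universal circles \cite[\S 6]{CD}. Because we use only cusps, we need neither hyperbolic metrics on the leaves nor the leaf pocket theorem. The closest predecessor of Theorem \ref{thm: cusps} is \cite[Theorem 1.5]{BGHslope}, which, when the longitude is integrally null-homologous, gives a universal circle action in which $\pi_1(\partial M)$ has a fixed point. Frankel, Schleimer and Segerman \cite{FSS} order the cusps of manifolds with veering triangulations. Hall \cite[\S 2.4]{Hall} remarks that the Gabai--Mosher flows order the cusps of any cusped hyperbolic manifold.

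Clay and Ghaswala \cite[Proposition 1.1 and Example 5.5]{CG} observed, using \cite{BG}, that manifolds with circularly ordered cusps can be glued to give $CO$ manifolds. For this step we use planar trees instead, a device found in \cite{CD} and, for free products, in \cite{BS}. The linear order in Proposition \ref{prop: interval} is modelled on the conjugate orders of Dushnik and Miller \cite{DM}. None of the results mentioned in this remark is used in our proof of Theorem \ref{thm: main}.
\end{remark}

The deduction of Theorem \ref{thm: main} from Theorem \ref{thm: cusps} uses nothing about the torus except that it is incompressible with left-orderable fundamental group. It is asked in \cite{BGHco} whether Haken hyperbolic rational homology spheres are $CO$, and the following question offers one approach.

\begin{question}
Let $M$ be a compact, orientable, irreducible $3$-manifold with connected incompressible boundary of genus at least $2$. When does $\pi_1(M)$ preserve a circular order on the boundary components of the universal cover?
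\end{question}

\subsection*{Organisation}
In \S\ref{sec: background} we collect what we need about circular orders and foliations. In \S\ref{sec: construction} we order the cusps along an interval of leaves and show how to attach one interval at a time. The results stated above are proved in \S\ref{sec: proofs}.

\section{Background material}
\label{sec: background}

\subsection{Circular orders}

A \emph{circular order} on a set $S$ declares each ordered triple of distinct elements to be positive or negative, in such a way that every finite subset of $S$ is arranged as a set of points on an oriented circle. Given $p \in S$, we \emph{cut at $p$} by setting $x<y$ when $(p,x,y)$ is positive. This is a bijection between circular orders on $S$ and linear orders on $S \setminus \{p\}$.

We write $[a,b]$ and $(a,b)$ for the closed and open arcs running from $a$ to $b$ in the positive direction, with $[a,a]=\{a\}$. Disjoint subsets $A, B \subset S$ are \emph{linked} if there are four distinct elements in cyclic order $a,b,a',b'$ with $a,a' \in A$ and $b,b' \in B$.

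The next two facts are well known.

\begin{proposition}
\label{prop: stabiliser}
Suppose that $G$ acts on a circularly ordered set, preserving the order, and that some point has left-orderable stabiliser $P$. Then $G$ is $CO$.
\end{proposition}

\begin{proof}
The orbit of the point gives an invariant circular order on $G/P$. Fix a left-order on $P$ and order each coset by setting $gs<gs'$ when $s<s'$. This does not depend on the representative $g$. Replacing each point of $G/P$ by the corresponding linearly ordered coset gives a left-invariant circular order on $G$.
\end{proof}

\begin{proposition}
\label{prop: tree}
Suppose that $G$ acts on a tree, that the edges at each vertex are circularly ordered, and that $G$ preserves this family of orders. Then $G$ preserves a circular order on the set of directed edges.
\end{proposition}

\begin{proof}
Up to isotopy, a finite subtree has a unique embedding in the oriented plane which realises the orders at its vertices. A walk around it in the positive direction traverses each of its directed edges once, and so orders them circularly. Attaching an edge to the subtree inserts a detour in the walk and does not change the order of the old directed edges. Hence these orders fit together to order all directed edges. No choices were made, so the result is $G$-invariant.
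\end{proof}

\subsection{Foliations and leaf spaces}
\label{subsec: foliations}

From here to the end of \S\ref{sec: construction}, $M$ is an oriented knot manifold which is a rational homology solid torus. We use the following case of \cite[Theorem 5.5]{Gab}.

\begin{theorem}[Gabai]
A knot manifold carries a co-oriented foliation $\mathcal F$ of finite depth, transverse to the boundary, such that every leaf meets a closed transversal and the induced foliation of the boundary has no Reeb components.
\end{theorem}

Finite depth enters only through the fact that the closure of each leaf contains a compact leaf.

The double of $\mathcal F$ has no Reeb components. By Novikov's theorem (\cite{Nov}; see \cite{Sol} for $C^0$ foliations), the leaves of $\mathcal F$ are therefore $\pi_1$-injective and no closed transversal is null-homotopic. This has the following standard consequences for the lift $\widetilde{\mathcal F}$ to the universal cover \cite[Chapter 4]{Cal}. Its leaves are simply connected, and a transversal meets each of them at most once. Its leaf space $\Lambda$ is a connected, oriented, possibly non-Hausdorff $1$-manifold. The complement of any $L \in \Lambda$ has two components, the set $L^+$ of leaves \emph{above} $L$ and the set $L^-$ of leaves \emph{below} $L$. Unless we say otherwise, ``leaf'' now means a point of $\Lambda$.

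An \emph{interval} in $\Lambda$ is the set of leaves which meet a connected transversal, or a single leaf. It is linearly ordered by the co-orientation. Each of its leaves separates the lower ones from the higher ones, so a connected subset of $\Lambda$ meets an interval in an interval or not at all. Something holds for the leaves \emph{just below} $L$ if it holds for all leaves other than $L$ in some non-degenerate interval with highest leaf $L$.

When $\Lambda$ branches, two leaves can each be below the other. They then lie on no common interval. The basic example is a \emph{corner}: a pair of distinct leaves $H,H'$ having the same leaves just below them. For a corner we have $H' \in H^-$ and $H \in H'^-$, and hence by connectedness
\[
\{H'\} \cup H'^+ \subset H^-, \qquad \{H\} \cup H^+ \subset H'^-.
\]

\begin{lemma}
\label{lemma: corner}
If each of the leaves $K,L$ is below the other, then there is a corner $H,H'$ with $K \in \{H\} \cup H^+$ and $L \in \{H'\} \cup H'^+$.
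\end{lemma}

\begin{proof}
Join $K$ to $L$ by a path made of as few monotone pieces as possible. We may assume that it meets $K$ and $L$ only at its ends, so it starts downwards and finishes upwards. Let $\sigma$ and $\sigma'$ be its first two pieces. They are compact intervals with the same lowest leaf, so $\sigma \cap \sigma'$ is an initial segment of each. This segment omits $K$, and by minimality it omits the highest leaf of $\sigma'$. It has no highest leaf, since $\sigma$ and $\sigma'$ would continue together above such a leaf. Thus the lowest leaves $H$ of $\sigma \setminus \sigma'$ and $H'$ of $\sigma' \setminus \sigma$ exist and form a corner, and $K \in \{H\} \cup H^+$.

If $L$ were below $H'$, some later piece would descend from $H'$ and hence meet $\sigma$. Passing directly from $\sigma$ to that piece would contradict minimality.
\end{proof}

Let $X$ be the set of cusps. We say that $x \in X$ is \emph{on} a leaf if it meets that leaf. Write $I_x$ for the set of leaves meeting $x$, write $X_L$ for the set of cusps on $L$, and put $X_V=\bigcup_{L \in V} X_L$ for $V \subset \Lambda$.

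\begin{lemma}
\label{lemma: cover}
Each $I_x$ is an open interval, each of whose leaves meets $x$ in a single line. These intervals cover $\Lambda$.
\end{lemma}

\begin{proof}
A co-oriented foliation of a torus without Reeb components is a suspension. So $x$ is a plane foliated by lines, and it contains a transversal which crosses each of these lines once. This transversal meets no leaf of $\widetilde{\mathcal F}$ twice, which proves the first statement.

A closed leaf of $\mathcal F$ would separate $M$, as $H_2(M;\mathbb Q)=0$, and so could not meet a closed transversal. Thus every compact leaf of $\mathcal F$ meets $\partial M$. The union of the leaves of $\mathcal F$ which meet $\partial M$ is open, and every leaf of $\mathcal F$ has a compact leaf in its closure. Hence they all meet $\partial M$.
\end{proof}

Since $I_x$ is connected, a cusp $x$ which is not on $L$ is either \emph{above} $L$, meaning $I_x \subset L^+$, or \emph{below} $L$, meaning $I_x \subset L^-$.

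A leaf $L$ is a simply connected oriented surface, so it is a closed disc with a closed subset of the boundary circle removed. Its boundary lines, and therefore the cusps in $X_L$, are circularly ordered. A triple is positive when an embedded tripod in $L$ with its feet on the three cusps has its legs in positive order.

\begin{lemma}
\label{lemma: leaf orders}
\leavevmode
\begin{enumerate}[label={\rm(\arabic*)}]
\item For any leaves $K$ and $L$, the orders on $X_K$ and $X_L$ agree on $X_K \cap X_L$.
\item Let $H,H'$ be a corner. Any two cusps on $H$ and any two cusps on $H'$ form disjoint, unlinked pairs on the leaves just below $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
A compact tree in a leaf carries no holonomy, so it can be pushed to all nearby leaves with its feet staying on the same cusps. Applied to tripods, this shows that the sign of $(x,y,z)$ is locally constant, and hence constant, on the interval $I_x \cap I_y \cap I_z$. This proves (1).

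For (2), the pairs are disjoint because no interval contains both $H$ and $H'$. Join the first pair by an arc in $H$ and the second by an arc in $H'$. These arcs are compact and disjoint, so they push down to disjoint arcs in each leaf just below $H$. Disjoint arcs in a disc have unlinked ends.
\end{proof}

\section{Construction of the circular orders}
\label{sec: construction}

\begin{definition}
Let $V \subset \Lambda$. A circular order on $X_V$ is \emph{admissible for $V$} if it has the following properties.
\begin{enumerate}[label={\rm(A\arabic*)}]
\setlength\itemsep{0.3em}
\item It restricts to the given order on $X_L$ for each $L \in V$.
\item If $L \in V$, and $a \in X_V$ is on or above $L$, and $b \in X_V$ is on or below $L$, then $[a,b]$ contains a cusp on $L$.
\item If $\sigma \subset V$ is a compact interval, $a$ is on its highest leaf and $b$ is on its lowest, then there are cusps $a=w_0,w_1,\dots,w_n=b$, occurring in this order along $[a,b]$, such that any two consecutive ones are on a common leaf of $\sigma$.
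\end{enumerate}
\end{definition}

Condition (A2) says that in each gap of $X_L$ the cusps below $L$ come before the cusps above $L$. Condition (A3) is what makes the order unique along an interval. An order which is admissible for $V$ restricts to one which is admissible for any subset of $V$.

A cusp above a leaf $K$ and a cusp below $K$ are on no common leaf. This gives the following observation.
\begin{itemize}
\item[$(*)$] Suppose that a finite sequence of cusps starts on or above $K$ and ends on or below $K$, and that any two consecutive terms are on a common leaf. Then some term is on $K$.
\end{itemize}

We first treat intervals.

\begin{proposition}
\label{prop: interval}
If $p$ is a cusp and $J \subset I_p$ is an interval, then exactly one order is admissible for $J$.
\end{proposition}

\begin{proof}
Cut at $p$. Each leaf $K \in J$ then orders $X_K \setminus \{p\}$ linearly, and these orders agree on overlaps by Lemma \ref{lemma: leaf orders}(1). Each $x \in X_J \setminus \{p\}$ determines an interval $J_x=I_x \cap J$. Call $x$ \emph{lower} than $y$ if every leaf of $J_x$ is below every leaf of $J_y$. If neither of $x,y$ is lower than the other, they are on a common leaf of $J$.

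A \emph{chain} is a sequence $w_0,\dots,w_n$ in $X_J \setminus \{p\}$, with $n \geq 1$, in which each $w_{i-1}$ precedes $w_i$ on some leaf of $J$. Write $x \prec y$ if there is a chain from $x$ to $y$.

\smallskip
\emph{No chain is closed.} Otherwise take a shortest closed chain. It has at least three steps, since the leaf orders agree. Choose a term $w$ for which $J_w$ extends least far upwards. Its two neighbours are on leaves of $J_w$, and both extend at least as far upwards as $w$ does. So all three cusps are on the higher of these two leaves. Deleting $w$ then gives a shorter closed chain, a contradiction.

\smallskip
\emph{Definition of the order.} For $x \neq y$, set
\begin{equation}
\tag{$\dagger$}
x<y \iff
\begin{cases}
x \prec y & \text{if $x$ is not lower than $y$,}\\
y \not\prec x & \text{if $x$ is lower than $y$.}
\end{cases}
\end{equation}
As there are no closed chains, exactly one of $x<y$ and $y<x$ holds, and $x \prec y$ implies $x<y$.

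To prove transitivity we must rule out cycles of length three. Label three distinct cusps $x,y,z$ so that they are on leaves $K_x \geq K_y \geq K_z$ of $J$. The first line of $(\dagger)$ applies to each of $(x,y)$, $(y,z)$ and $(x,z)$. If $x<y<z$, then $x \prec y \prec z$, so $x<z$. This excludes one of the two possible cycles. If $x<z$, there is a chain from $x$ to $z$, and by $(*)$ it has a term on $K_y$. Comparing this term with $y$ on $K_y$ gives $x \prec y$ or $y \prec z$. This excludes the other cycle, $x<z<y<x$. So $<$ is a linear order, and it defines a circular order on $X_J$.

\smallskip
\emph{Admissibility.} Condition (A1) holds because $<$ extends $\prec$. For (A3), take $\sigma,a,b$ as there, with $a \neq b$. If $p \in [a,b]$, use the sequence $a,p,b$ with any repetition removed. Otherwise $a<b$, and $a$ is not lower than $b$, so there is a chain from $a$ to $b$. Its terms occur in order along $[a,b]$. Delete those which are on no leaf of $\sigma$. Two surviving terms which were already consecutive have intervals meeting each other and $\sigma$, so they are on a common leaf of $\sigma$. A run of deleted terms lies entirely above or entirely below $\sigma$, so the two survivors on either side of it are on the same end leaf of $\sigma$. This proves (A3). Finally, (A2) is trivial if $a$ or $b$ is on $L$, and otherwise follows from (A3) and $(*)$.

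\smallskip
\emph{Uniqueness.} Let $<$ be obtained by cutting any admissible order at $p$. By (A1), $x \prec y$ implies $x<y$. Conversely, suppose that $x<y$ and that $x$ is not lower than $y$. Apply (A3) to an interval in $J$ descending from a leaf of $J_x$ to a leaf of $J_y$. The resulting sequence lies in $[x,y]$, which omits $p$, so by (A1) it is a chain. Thus the first line of $(\dagger)$ holds, and it determines the order of every pair.
\end{proof}

Next we attach an interval to a set of leaves which has already been dealt with.

\begin{proposition}
\label{prop: attach}
Let $V \subset \Lambda$ be open and connected, and suppose that exactly one order is admissible for $V$. Let $J \subset I_p$ be an interval with a lowest leaf $L$, where $L \notin V$ but the leaves just below $L$ belong to $V$. Then exactly one order is admissible for $V \cup J$.
\end{proposition}

\begin{proof}
As $V$ is connected and misses $L$, it lies below $L$. Put $V'=V \cup \{L\}$. Any finitely many cusps on $L$ are also on the leaves just below $L$, so $X_{V'}=X_V$. The order on this set is admissible for $V'$. Indeed, (A1) at $L$ follows from Lemma \ref{lemma: leaf orders}(1), and (A2) at $L$ holds because no cusp of $X_V$ is above $L$. In (A3), $L$ can only be the highest leaf of $\sigma$, and if $\sigma \neq \{L\}$ we may shorten $\sigma$ slightly while keeping $a$ on its highest leaf.

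\begin{claim}
\label{claim: unlinked}
If $K \in V$ and $L$ is below $K$, then $X_K$ and $X_L$ are disjoint and unlinked in $X_V$.
\end{claim}

\begin{proof}
Each of $K,L$ is below the other, so $X_K \cap X_L=\emptyset$. Let $H,H'$ be the corner given by Lemma \ref{lemma: corner}. The cusps of $X_K$ are on or above $H$ and on or below $H'$, while those of $X_L$ are on or above $H'$ and on or below $H$. Each of $H,H'$ either equals one of $K,L$ or separates them, so both belong to the connected set $V'$. Moreover $H \neq L$, so the open set $V$ contains $H$ and the leaves just below it.

Suppose that $u,w,u',w'$ are distinct and in cyclic order, with $u,u' \in X_K$ and $w,w' \in X_L$. By (A2), the arcs $[u,w]$ and $[u',w']$ contain cusps on $H$, and the arcs $[w,u']$ and $[w',u]$ contain cusps on $H'$. These two pairs are linked, contrary to Lemma \ref{lemma: leaf orders}(2) and (A1).
\end{proof}

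Give $X_J$ the order of Proposition \ref{prop: interval}. We have $X_V \cap X_J=X_L$, and the two orders agree there. Cut both at $p$ and merge them as follows. Every cusp outside $X_L$ determines a cut of the linearly ordered set $X_L \setminus \{p\}$. Place the cusp in that cut, and within each cut put the cusps from $X_V$ before those from $X_J$. In other words, for $a \in X_J \setminus X_L$ and $b \in X_V \setminus X_L$,
\[
a<b \iff a<w<b \text{ for some } w \in X_L \setminus \{p\}.
\]
If $b<a$ then $p \in [a,b]$. So this is the one and only common extension of the two orders which satisfies (A2) at $L$. Uniqueness follows, and it remains to show that the merged order is admissible for $V \cup J$.

Condition (A1) is clear. So is (A3) if $\sigma$ lies in $V'$ or in $J$. Otherwise $L$ divides $\sigma$ into an upper part in $J$ and a lower part in $V'$. By (A2) at $L$ there is some $w \in X_L \cap [a,b]$. Apply (A3) to $a,w$ on the upper part and to $w,b$ on the lower part, and concatenate.

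Now consider (A2) at a leaf $K \neq L$. We may assume that $a$ is above $K$ and $b$ is below $K$. One of the connected sets $V',J$ contains $K$, and the other lies on one side of $K$. There is nothing to prove if $a$ and $b$ both belong to $X_U$, where $U$ is the set containing $K$. This leaves three cases.

\smallskip
\emph{Case 1: $K \in J$, $a \in X_J$ and $b \notin X_J$.} By (A2) at $L$ there is some $w \in X_L \cap [a,b]$. It is on or below $K$, so (A2) for $J$ gives a cusp on $K$ in $[a,w] \subset [a,b]$.

\smallskip
\emph{Case 2: $K \in V$, $J$ is above $K$, $a \notin X_V$ and $b \in X_V$.} Again there is some $w \in X_L \cap [a,b]$. It is on or above $K$, so (A2) for $V$ gives a cusp on $K$ in $[w,b] \subset [a,b]$.

\smallskip
\emph{Case 3: $K \in V$, $J$ is below $K$, $a \in X_V$ and $b \notin X_V$.} Here $b$ is above $L$, the cusp $a$ and the cusps of $X_K$ are below $L$, and the cusps of $X_L$ are below $K$. Suppose that $[a,b]$ misses $X_K$. By (A2) at $L$ there is some $w \in X_L \cap (b,a)$. By (A2) for $V$, the arc $[a,w]$ contains some $u \in X_K$, which must lie in $(b,w)$. Repeating these two steps with $(b,u)$ in place of $(b,a)$ gives $w' \in X_L \cap (b,u)$ and then $u' \in X_K \cap (b,w')$. Now $u',w',u,w$ are in cyclic order, which contradicts Claim \ref{claim: unlinked}.
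\end{proof}

\begin{remark}
\label{rem: symmetry}
Reversing the co-orientation of $\mathcal F$ reverses the order on each $X_L$, and an order is admissible for the new co-orientation exactly when its reverse is admissible for the old one. So Proposition \ref{prop: attach} also holds with ``lowest'' and ``below'' replaced by ``highest'' and ``above''.
\end{remark}

\section{Proofs of the main results}
\label{sec: proofs}

We first explain how Theorem \ref{thm: cusps} yields Theorem \ref{thm: main} and Corollary \ref{cor: cover}.

\begin{proof}[Proof of Theorem \ref{thm: main}]
If $b_1(W)>0$, then $W$ is $LO$ by \cite[Theorem 1.1]{BRW}, and hence $CO$. Otherwise $W$ is a rational homology sphere. An incompressible torus $T$ then separates $W$ into knot manifolds $M_1$ and $M_2$, and the Mayer--Vietoris sequence shows that both are rational homology solid tori.

The preimage of $T$ cuts the universal cover of $W$ into copies of the universal covers of $M_1$ and $M_2$. The dual graph is the Bass--Serre tree of $\pi_1(M_1) *_{\pi_1(T)} \pi_1(M_2)$, and the edges at a vertex are the cusps of the corresponding copy. For $i=1,2$, choose a vertex with stabiliser $\pi_1(M_i)$ and order its edges by Theorem \ref{thm: cusps}. As these two orders are invariant under the stabilisers, they translate to a $\pi_1(W)$-invariant family of orders at all vertices. By Proposition \ref{prop: tree}, $\pi_1(W)$ preserves a circular order on the directed edges. The stabiliser of a directed edge is a conjugate of $\pi_1(T) \cong \mathbb Z^2$, which is left-orderable. So $\pi_1(W)$ is $CO$ by Proposition \ref{prop: stabiliser}.
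\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: cover}]
This follows from \cite[Theorem 1.1]{BaCl}, and we recall the standard argument. We may assume that $W$ is a rational homology sphere. A circular order on $G=\pi_1(W)$ determines a left-orderable central extension $\widetilde G$ of $G$ by $\mathbb Z$ \cite{Zh}. Let $e \in H^2(G;\mathbb Z)$ be its class. Since $W$ is aspherical, $H^2(G;\mathbb Q)=0$, so $e$ is the Bockstein image of a homomorphism $\varphi \colon G \to \mathbb Q/\mathbb Z$. The image of $\varphi$ is finite cyclic, and it is trivial if $H_1(W)=0$. The class $e$ vanishes on $\ker \varphi$. Hence $\ker \varphi$ embeds in $\widetilde G$ and is left-orderable.
\end{proof}

It remains to assemble the orders of \S\ref{sec: construction}.

\begin{proof}[Proof of Theorem \ref{thm: cusps}]
By Lemma \ref{lemma: cover}, the countably many open intervals $I_x$ cover the connected space $\Lambda$. We can therefore list the cusps as $p_1,p_2,\dots$ so that each $I_{p_{n+1}}$ meets
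\[
V_n=I_{p_1} \cup \dots \cup I_{p_n}.
\]
Each $V_n$ is open and connected. We show by induction that exactly one order is admissible for it.

For $n=1$ this is Proposition \ref{prop: interval}. For the inductive step, $V_n$ meets $I_{p_{n+1}}$ in a non-empty open subinterval. The rest of $I_{p_{n+1}}$ consists of at most two intervals: an upper one with a lowest leaf, and a lower one with a highest leaf. Attach the upper one by Proposition \ref{prop: attach}. The resulting set is again open and connected, so we can attach the lower one by Remark \ref{rem: symmetry}.

By uniqueness, the order for $V_{n+1}$ extends the order for $V_n$. The union of these orders is a circular order on $X$. It is admissible for $\Lambda$, because each compact interval lies in some $V_n$. It is the only such order, since any other would restrict to the same order for every $V_n$.

Finally, $\pi_1(M)$ preserves $\widetilde{\mathcal F}$, its co-orientation and the orientation of the universal cover. It therefore carries orders admissible for $\Lambda$ to orders admissible for $\Lambda$. There is only one such order, so it is $\pi_1(M)$-invariant.
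\end{proof}

\end{document}
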